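\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\qfor}{\quad\text{for }}

\begin{document}
\title[Analytic and non-analytic hairs]{Analytic and non-analytic hairs of transcendental entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30D05, 26E10}

\begin{abstract}
Viana proved in 1988 that the hairs of the maps $\lambda e^z$ are $C^\infty$ curves, leaving open whether they are analytic. We show that such a hair is analytic exactly when it is maximally fast escaping, and so only when it is eventually mapped into the real axis. Every other hair has a divergent Taylor series at each of its points.

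We also find the exact smoothness of hairs. Their derivatives of order $k$ grow like $(k\log k\,\log\log k\cdots)^k$, and it follows that hairs are quasi-analytic. These estimates hold for all trigonometric polynomials and for all functions $Pe^Q$, where $P$ and $Q$ are polynomials.
\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a transcendental entire function, with iterates $f^n$. Its \emph{escaping set} $I(f)$ consists of the points whose orbits tend to infinity; see \cite{BR} for a survey. Devaney and Krych \cite{DK} found that this set contains uncountably many curves, now called \emph{hairs} or \emph{dynamic rays}, when $f(z)=\lambda e^z$ and $0<\lambda<1/e$. Hairs are now known to account for the whole escaping set for all $\lambda\neq 0$ \cite{SZ}, and for all functions of finite order with a bounded set of singular values \cite{RRRS}.

Viana \cite{V} proved that the hairs of $\lambda e^z$ are of class $C^\infty$, and Kisaka and Shishikura \cite{KS} obtained smooth hairs for functions of the form $Pe^Q$. Some restriction on $f$ is needed here, since Comd\"uhr \cite{C} constructed a function whose hairs are nowhere differentiable. Viana's theorem leaves open the question of whether the hairs of $\lambda e^z$ are \emph{analytic}. For $\lambda>0$, the real axis and its preimages give analytic hairs, and the problem is to decide whether there are any others.

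The answer can be stated in terms of a set introduced by Sixsmith \cite{S}. Put $M(r,f)=\max_{|z|=r}|f(z)|$. The \emph{maximally fast escaping set} is
\[
A'(f)=\{z\in I(f): |f^{n+1}(z)|=M(|f^n(z)|,f)\text{ for all large }n\}.
\]
It was shown in \cite[Theorem 1]{S} that $A'(f)$ can be covered by countably many analytic curves, together with their endpoints. Our first result is a converse of this for the exponential family.

By a \emph{hair arc} of $f$ we mean a compact arc on which $f^n\to\infty$ uniformly. Every compact piece of a hair which omits the endpoint of the hair is a hair arc. An arc is \emph{analytic at} one of its points if, near that point, it lies on a regular real-analytic curve.

\begin{theo}\label{Texp}
Suppose that $f(z)=\lambda e^z$, where $\lambda\ne0$, and that $\gamma$ is a hair arc of $f$. Then the following are equivalent.
\begin{enumerate}[(a)]
\item The arc $\gamma$ is analytic at some point.
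\item The arc $\gamma$ meets $A'(f)$.
\item We have $\lambda>0$, and $f^n(\gamma)\subset(0,\infty)$ for some $n$.
\end{enumerate}
\end{theo}

This is a special case of a more general dichotomy. Let $\E$ be the class of transcendental entire functions which are affinely conjugate to a function of one of the forms
\begin{equation}\label{forms}
P(z)e^{Q(z)}\qquad\text{or}\qquad \sum_{j=-J}^{J}b_je^{jz},
\end{equation}
where $P$ and $Q$ are polynomials. This class includes the exponential, sine and cosine families. We say that a hair arc $\gamma$ is \emph{eventually straight} if, for all large $n$, the set $f^n(\gamma)$ lies in a straight line. A point of $\gamma$ is \emph{regular} if it is neither an end of $\gamma$ nor a critical point of an iterate of $f$. We shall see that only finitely many points of $\gamma$ fail to be regular.

\begin{theo}\label{Tdich}
Suppose that $\gamma$ is a hair arc of a function $f\in\E$. If $\gamma$ is eventually straight, then it is analytic at every regular point. Otherwise it is analytic at no point.
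\end{theo}

Our main result determines exactly how smooth hairs are. Define
\[
\Lambda(x)=1,\qfor 1\le x\le e,\qquad \Lambda(x)=\log x\cdot\Lambda(\log x),\qfor x>e.
\]
Thus $\Lambda(x)=\log x\,\log\log x\cdots$, the product being taken over all the iterated logarithms which exceed $1$.

\begin{theo}\label{Tsharp}
Suppose that $\gamma$ is a hair arc of a function $f\in\E$, and that $z_0\in\gamma$ is regular. Then, after a rigid motion taking $z_0$ to $0$, the part of $\gamma$ near $z_0$ is the graph of a $C^\infty$ function $\phi:[-\delta,\delta]\to\R$ with $\phi(0)=\phi'(0)=0$, and the following hold.
\begin{enumerate}[(a)]
\item There exists $C>0$ such that
\[
|\phi^{(k)}(x)|\le C^k\,k!\,\Lambda(k)^k,\qfor k\ge1,\ |x|\le\delta.
\]
\item If $\gamma$ is not eventually straight, then there exists $c>0$ such that
\[
|\phi^{(k)}(0)|\ge c^k\,k!\,\Lambda(k)^k,\qfor\text{infinitely many }k.
\]
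\end{enumerate}
\end{theo}

In case (b), therefore, the Taylor series of the hair has radius of convergence zero at every regular point. On the other hand, the series $\sum 1/(k\Lambda(k))$ diverges, so part (a) places hairs in a quasi-analytic class. This gives them the unique continuation property of analytic curves.

\begin{theo}\label{Tqa}
Suppose that $\gamma$ is a hair arc of a function $f\in\E$, and that $z_0\in\gamma$ is regular. Let $\gamma'$ be either a regular analytic curve through $z_0$, or a hair arc of a function in $\E$ which has $z_0$ as a regular point. If $\gamma$ and $\gamma'$ have contact of infinite order at $z_0$, and in particular if their intersection accumulates at $z_0$, then they coincide near $z_0$.

If $\gamma$ is not eventually straight, then $\gamma\cap A'(f)$ is at most countable.
\end{theo}

The strongest earlier regularity results that we know of are the $C^\infty$ results of \cite{V,KS}. We cannot exclude recent independent work on the non-analyticity statement in Theorem~\ref{Texp}, but Theorems~\ref{Tsharp} and~\ref{Tqa} do not follow from that statement.

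Our method resembles the idea behind Sixsmith's partition. This is to pull back the curves on which the maximum modulus is attained, and to ask whether an orbit misses these curves finitely or infinitely often. We approximate a hair by such preimage curves (in general, by preimages of the lines along which the dominant term of $f$ grows fastest). We then show that each miss makes a large contribution to a Taylor coefficient, which no other step of the orbit can cancel. Approximating a hair by finite pull-backs is also the basis of \cite{V}, and Lemma~\ref{Lsmall} is a version of the head-start argument of \cite{RRRS}. Quasi-analytic classes defined by arbitrarily long products of logarithms were used by \'Ecalle \cite{E}, in his theory of cohesive functions.

The paper is arranged as follows. In Section~\ref{Snormal} we put the dynamics along a hair into a normal form. In Section~\ref{Sapprox} we construct the approximating curves and estimate the differences between them. Theorems~\ref{Tdich}, \ref{Tsharp} and~\ref{Tqa} are proved in Section~\ref{Sproofs}. Section~\ref{Sex} contains examples, the first of which proves Theorem~\ref{Texp}.

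\section{A normal form}\label{Snormal}
Throughout, $\gamma$ is a hair arc of a function $f\in\E$. We may assume that $f$ has one of the forms (\ref{forms}). We write $B(a,r)$ for the open disc with centre $a$ and radius $r$. By an \emph{exponential series of degree $p$} we mean a function
\begin{equation}\label{series}
\Phi(\zeta)=m\zeta+\sum_{j=-\infty}^{p}a_je^{j\zeta},\quad\text{where } m\in\R,\ p\ge1,\ a_p>0,
\end{equation}
and the series converges in some right half-plane.

\begin{lemma}\label{Lform}
There exist $N\in\mathbb N$ and a finite set $\mathcal F$ of exponential series with the following property. For each $n\ge N$ there are a map $\chi_n$ univalent near $f^n(\gamma)$, a series $\Phi_n\in\mathcal F$ of degree $p_n$, and an integer $\ell_n$ such that, with
\[
\gamma_n=\chi_n(f^n(\gamma))\quad\text{and}\quad F_n=\Phi_n+2\pi i\ell_n,
\]
the following hold.
\begin{enumerate}[(a)]
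\item We have $\chi_{n+1}\circ f=F_n\circ\chi_n$ near $f^n(\gamma)$.
\item We have $|\im\zeta|\le 2/p_n$ on $\gamma_n$, and $\min\{\re\zeta:\zeta\in\gamma_n\}\to\infty$ as $n\to\infty$.
\item If $\gamma_n\subset\R$, then $f^n(\gamma)$ lies in a straight line.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $f=Pe^Q$, with $\deg Q=p$ and $\deg P=m$. There are $p$ directions $\theta\in[0,2\pi)$ in which the leading term of $Q$ is positive. If $|z|$ is large and $|f(z)|\ge1$, then $\re Q(z)\ge-O(\log|z|)$. Hence $z$ lies in one of the disjoint sectors $|\arg z-\theta|\le2/p$.

For large $n$, the connected set $f^n(\gamma)$ therefore lies in just one of these sectors, with direction $\theta_n$ say. Put $\chi_n(z)=\log(e^{-i\theta_n}z)$, using the principal branch. Near $\gamma_n$, the map $\chi_{n+1}\circ f\circ\chi_n^{-1}$ is a branch of
\[
Q(e^{i\theta_n+\zeta})+\log P(e^{i\theta_n+\zeta})-i\theta_{n+1}.
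\]
Up to a constant in $2\pi i\Z$, this is an exponential series which depends only on $\theta_n$ and $\theta_{n+1}$.

Suppose next that $f$ has the second form in (\ref{forms}). Since $f$ is bounded in vertical strips, for large $n$ there is a sign $s_n=\pm1$ such that $\re(s_nf^n)\to\infty$ uniformly on $\gamma$. Write
\[
s_{n+1}f(s_n\xi)=\sum_{j\le p_n}c_je^{j\xi},\quad\text{with } c_{p_n}\neq0.
\]
Here $p_n\ge1$ for large $n$, because this function is large on $s_nf^n(\gamma)$. It also has positive real part on that connected set. So there exists $y_n\in\R$ such that $c_{p_n}e^{ip_ny_n}>0$ and $|\im\xi-y_n|\le2/p_n$ on $s_nf^n(\gamma)$. Put $\chi_n(z)=s_nz-iy_n$. Then
\[
\chi_{n+1}\circ f\circ\chi_n^{-1}(\zeta)=\sum_{j\le p_n}c_je^{ijy_n}e^{j\zeta}-iy_{n+1}.
\]
The numbers $y_n$ take only finitely many values modulo $2\pi$, so this has the required form.

In both cases (b) and (c) follow from the definition of $\chi_n$.
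\end{proof}

For $z\in\gamma$ and $n\ge N$ we write
\[
\zeta_n=\chi_n(f^n(z))\quad\text{and}\quad t_n=\re\zeta_n,
\]
so that $\zeta_{n+1}=F_n(\zeta_n)$. For $K>0$, let $\Sigma_n=\{\zeta:\re\zeta\ge K,\ |\im\zeta|\le3/p_n\}$.

\begin{lemma}\label{Lexpand}
If first $K$ and then $N$ are chosen sufficiently large, then, for $n\ge N$ and $z\in\gamma$,
\begin{enumerate}[(a)]
\item $|F_n(\zeta)-F_n(\zeta')|\ge2|\zeta-\zeta'|$, for $\zeta,\zeta'\in\Sigma_n$;
\item $B(\zeta_n,1/p_n)\subset\Sigma_n$ and $F_n(B(\zeta_n,1/p_n))\supset B(\zeta_{n+1},t_{n+1}/2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi\in\mathcal F$ be as in (\ref{series}). In any horizontal strip we can write $\Phi=a_pe^{pu}$, where $u(\zeta)-\zeta\to0$ and $u'(\zeta)\to1$ as $\re\zeta\to\infty$. Also, $|(e^w-1)/w|$ has a positive lower bound for $\re w\ge0$ and $|\im w|\le6.2$. These two facts give (a).

Next, $\Phi_n(\zeta_n+\tau/p_n)/\Phi_n(\zeta_n)\to e^\tau$ as $n\to\infty$, uniformly for $|\tau|\le1$ and $z\in\gamma$. The image of the unit disc under $\exp$ contains the closure of $B(1,1/2)$. Since $|\Phi_n(\zeta_n)|\ge t_{n+1}$, part (b) follows from Rouch\'e's theorem.
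\end{proof}

In particular, $f$ has no critical point on $f^n(\gamma)$ for $n\ge N$. So all but finitely many points of $\gamma$ are regular. We say that $F_n$ is \emph{real} if it takes real values on the real axis.

\begin{lemma}\label{Lreal}
If $F_n$ is real for all large $n$, then $\gamma_n\subset\R$ for all large $n$, and so $\gamma$ is eventually straight.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{Lexpand}(a) to $\zeta_n$ and $\overline{\zeta_n}$. This gives $|\im\zeta_{n+1}|\ge2|\im\zeta_n|$ whenever $F_n$ is real. As these imaginary parts are bounded, they vanish for large $n$.
\end{proof}

The integers $\ell_n$ can be very large. The next lemma shows that they are relatively small when seen from an interior point of $\gamma$.

\begin{lemma}\label{Lsmall}
Let $z_0\in\gamma$ be regular. Then there is a subarc of $\gamma$, with $z_0$ in its interior, such that for all large $n$ and all $z$ in this subarc we have $|\ell_n|\le e^{t_n/4}$.
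\end{lemma}
\begin{proof}
By increasing $N$, we may assume that $t_n$ is as large as we need for $n \ge N$. We then shorten $\gamma$ so that $\chi_N\circ f^N$ is univalent near $\gamma$. Let $z,z'\in\gamma$ be distinct, and use primes for the quantities attached to $z'$. By Lemma~\ref{Lexpand}(a) we have $|\zeta_n-\zeta_n'|\to\infty$, and so $|t_n-t_n'|\to\infty$.

Suppose that $t_n'>t_n+3$, for some $n\ge N$. Then
\[
|\Phi_n(\zeta_n')|\ge\tfrac12e^{t_n'-t_n}|\Phi_n(\zeta_n)|\ge10|\Phi_n(\zeta_n)|.
\]
The imaginary parts of $\Phi_n(\zeta_n')$ and $\Phi_n(\zeta_n)$ differ by at most $4$, and their real parts are $t_{n+1}'$ and $t_{n+1}$. Hence
\begin{equation}\label{head}
t_{n+1}'\ge|\Phi_n(\zeta_n')|-|\Phi_n(\zeta_n)|-4\ge\tfrac12|\Phi_n(\zeta_n')|\ge\tfrac14e^{t_n'-t_n}\,t_{n+1}\ge5t_{n+1}.
\end{equation}
So the inequality $t_j'>t_j+3$ holds for all $j\ge n$, and then (\ref{head}) shows that $t_j'/t_j\to\infty$. In this situation we write $z\prec z'$.

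The relation $\prec$ is open, and for distinct points exactly one of $z\prec z'$ and $z'\prec z$ holds. The pairs $(z,z')$ in which $z$ comes before $z'$ along $\gamma$ form a connected set, so $\prec$ is one of the two natural orders on $\gamma$. Hence there exists $z\in\gamma$ with $z\prec z_0$.

Fix this point $z$. For some $n$, the inequality $t_n'>t_n+3$ holds for all $z'$ in a subarc about $z_0$. By (\ref{head}), $t_j'/t_j\to\infty$ uniformly on this subarc. The result follows, since
\[
2\pi|\ell_j|\le|\Phi_j(\zeta_j)|+2=O(e^{p_jt_j})=\exp(o(t_j')).\qedhere
\]
\end{proof}

\section{Approximation by analytic curves}\label{Sapprox}
We begin with some properties of $\Lambda$.

\begin{lemma}\label{LLambda}
The function $\Lambda$ has the following properties.
\begin{enumerate}[(a)]
\item $\Lambda(x)$ is non-decreasing and $\Lambda(x)/x$ is non-increasing.
\item If $x'/x$ stays between positive constants, then $\Lambda(x')/\Lambda(x)=1+O(1/\log x)$ as $x\to\infty$.
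\item $\sum_{k\ge1}1/(k\Lambda(k))=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\Lambda$ is continuous, and $v(x)=x\Lambda'(x)/\Lambda(x)$ exists outside a discrete set. We have $v=0$ on $(1,e)$, and $v(x)=(1+v(\log x))/\log x$ for $x>e$. By induction $0\le v\le1$, and so $v(x)\le2/\log x$. This gives (a) and (b).

The substitution $y=\log x$ shows that $1/(x\Lambda(x))$ has integral $1$ over each of the intervals $[1,e]$, $[e,e^e],\ldots$. This gives (c).
\end{proof}

Now fix a regular point $z_0$. We replace $\gamma$ by the subarc from Lemma~\ref{Lsmall}, on a neighbourhood of which $\chi_N\circ f^N$ is univalent. This does not change the maps $F_n$. From here on, $n$ is large, all estimates are uniform for $z\in\gamma$, and $c$ and $C$ denote positive constants which may change from line to line. They never depend on $z$, $n$ or the order $k$ of a derivative.

Let $\alpha_n$ be the leading coefficient of $\Phi_n$. By Lemma~\ref{Lsmall},
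\[
\zeta_{n+1}=\alpha_ne^{p_n\zeta_n}(1+O(e^{-t_n/2}))\quad\text{and}\quad F_n'(\zeta_n)=p_n\zeta_{n+1}(1+O(e^{-t_n/2})).
\]
Since $|\im\zeta_{n+1}|\le2$ and $|p_n\im\zeta_n|\le2$, it follows that
\begin{equation}\label{orbit}
\begin{gathered}
\im\zeta_n=O(e^{-t_n/2}),\qquad \log t_{n+1}=p_nt_n+O(1),\\
F_n'(\zeta_n)=p_nt_{n+1}(1+O(e^{-t_n/2})).
\end{gathered}
\end{equation}
In particular, $\sum1/\log t_n$ converges uniformly on $\gamma$.

Let $U_n$ be the union of the discs $B(\zeta_n,t_n/2)$, for $z\in\gamma$, and let $F_n^{-1}$ denote the inverse of $F_n|_{\Sigma_n}$. By Lemma~\ref{Lexpand}, $F_n^{-1}$ maps $B(\zeta_{n+1},t_{n+1}/2)$ into $B(\zeta_n,1)$, and it contracts distances by a factor of at least $2$. So, for large $n$, the map
\[
\Psi_n=(\chi_N\circ f^N)^{-1}\circ F_N^{-1}\circ\cdots\circ F_{n-1}^{-1}
\]
is defined and univalent in $U_n$, with $\Psi_n(\zeta_n)=z$. Put
\[
\kappa_n=|\Psi_n'(\zeta_n)|\quad\text{and}\quad\rho_n=\kappa_nt_n.
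\]

\begin{lemma}\label{Lscale}
The functions $\Psi_n'(\zeta_n)/\kappa_n$ converge uniformly on $\gamma$, and
\begin{equation}\label{scale}
c\le\rho_n\Lambda(t_n)\le C.
\end{equation}
\end{lemma}
\begin{proof}
We have $\Psi_{n+1}'(\zeta_{n+1})=\Psi_n'(\zeta_n)/F_n'(\zeta_n)$, so the first statement follows from (\ref{orbit}). For the same reason,
\[
\frac{\rho_{n+1}}{\rho_n}=\frac{1+O(e^{-t_n/2})}{p_nt_n}=\frac{1+O(1/t_n)}{\log t_{n+1}}.
\]
On the other hand, by (\ref{orbit}) and Lemma~\ref{LLambda}(b),
\begin{equation}\label{Lstep}
\Lambda(t_{n+1})=\log t_{n+1}\cdot\Lambda(\log t_{n+1})=\log t_{n+1}\cdot\Lambda(t_n)\,(1+O(1/\log t_n)).
\end{equation}
Thus consecutive terms of the sequence $\rho_n\Lambda(t_n)$ have ratio $1+O(1/\log t_n)$, which proves (\ref{scale}).
\end{proof}

We apply a rigid motion to $\gamma$ and to the values of the maps $\Psi_n$, so that $z_0=0$ and the limit in Lemma~\ref{Lscale} is equal to $1$ at $z_0$. Put $\eta=1/100$. This limit is continuous on $\gamma$, so we can shorten $\gamma$ once more and use Koebe's distortion theorem to find $\sigma\in(0,1/100)$ such that
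\begin{equation}\label{koebe}
|\Psi_n'(\zeta)/\kappa_n-1|\le\eta,\qfor|\zeta-t_n|\le5\sigma t_n.
\end{equation}

Our approximating curves will be images of the real axis under the maps $\Psi_n$. To compare two consecutive curves, we need to know by how much $F_n^{-1}(\R)$ misses $\R$. We write $g^*(\zeta)=\overline{g(\overline\zeta)}$.

\begin{lemma}\label{Ldefect}
There is a holomorphic function $\epsilon_n$ on the disc $|t-t_n|\le t_n/10$ with the following properties.
\begin{enumerate}[(a)]
\item For real $t$, the number $\epsilon_n(t)$ is real, and it is the only real solution $\epsilon$ of $\im F_n(t+i\epsilon)=0$ with $|\epsilon|\le1/(10p_n)$.
\item $\epsilon_n(t)=O(e^{-t_n/2})$.
\item If $F_n$ is not real, then $\epsilon_n(t)=\beta_ne^{-q_nt}(1+o(1))$ uniformly on the disc, where $|\beta_n|\ge c$ and $q_n$ is an integer with $1\le q_n\le C$.
\end{enumerate}
\end{lemma}
\begin{proof}
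Write $\Phi_n$ as in (\ref{series}), and put
\[
\Theta(t,\epsilon)=\frac{F_n(t+i\epsilon)-F_n^*(t-i\epsilon)}{2i},\qfor|t-t_n|\le t_n/10,\ |\epsilon|\le1/(10p).
\]
For real $t$ and $\epsilon$ this is $\im F_n(t+i\epsilon)$. We have
\begin{gather*}
\frac{\partial\Theta}{\partial\epsilon}=pa_pe^{pt}(\cos p\epsilon+o(1)),\\
D(t):=\Theta(t,0)=2\pi\ell_n+\sum_{j<p}(\im a_j)e^{jt}.
\end{gather*}
Since $\re t\ge0.9\,t_n$, Lemma~\ref{Lsmall} gives $D(t)e^{-pt}=O(e^{-t_n/2})$. Hence $\Theta(t,\cdot)$ has exactly one zero $\epsilon_n(t)$. This depends holomorphically on $t$, is real for real $t$, and satisfies
\[
\epsilon_n(t)=-\frac{D(t)}{pa_pe^{pt}}\,(1+o(1)).
\]
This proves (a) and (b).

If $F_n$ is not real, then $D\not\equiv0$. Let $\beta e^{jt}$ be the non-zero term of $D$ with the largest $j$, where the constant term is taken to be $2\pi\ell_n+\im a_0$. Because $\mathcal F$ is finite and $\ell_n$ is an integer, we have $-C\le j<p$ and $|\beta|\ge c$. The constant term is $O(e^{t_n/4})$, which is $o(|e^t|)$. So in every case $D(t)=\beta e^{jt}(1+o(1))$, and (c) follows with $q_n=p-j$.
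\end{proof}

\begin{lemma}\label{Lgraphs}
The arc $\gamma$ is the graph of a function $\phi$ on an interval $I$, with $0$ in the interior of $I$. There are real-analytic functions $\phi_n$, defined near $I$, such that $\phi_n\to\phi$ on $I$ and $\phi_n'(0)\to0$. Moreover, the following hold for $z\in\gamma$ and $x=\re z$.
\begin{enumerate}[(a)]
\item The germs of $\phi_n$ and $\phi_{n+1}$ at $x$ extend holomorphically to $B(x,3\sigma\rho_n)$, where their derivatives have modulus at most $3\eta$.
\item Put $d_n=\phi_{n+1}-\phi_n$. For each complex $u$ with $|u|\le2$, there are $t$ and $\theta$ such that
\[
d_n(x+\sigma\rho_nu)=\kappa_n\,\epsilon_n(t)\,(1+\theta),
\]
where $|\theta|\le2\eta$ and $|t-t_n-\sigma t_nu|\le\sigma t_n|u|/30+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta_n=B(t_n,4\sigma t_n)$. Suppose that $g$ is holomorphic in $\Delta_n$, with
\begin{equation}\label{ghyp}
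|g'/\kappa_n-1|\le2\eta\quad\text{and}\quad g(t_n)-z=o(\kappa_n).
\end{equation}
Put $X=(g+g^*)/2$ and $Y=(g-g^*)/(2i)$. Then $|X'/\kappa_n-1|\le2\eta$ and $|Y'|\le2\eta\kappa_n$. So $X$ is univalent, and $X(\Delta_n)\supset B(x,3\sigma\rho_n)$. The function $Y\circ X^{-1}$ is holomorphic in $B(x,3\sigma\rho_n)$, and its derivative has modulus at most $3\eta$. Its graph over the real diameter of this disc is part of the curve $g(\Delta_n\cap\R)$.

By (\ref{orbit}) and (\ref{koebe}), the function $g=\Psi_n$ satisfies (\ref{ghyp}). Let $L_n$ be the union of the intervals $\Delta_n\cap\R$, for $z\in\gamma$. Then $L_n$ is an interval on which $\re\Psi_n$ is increasing. So $\Psi_n(L_n)$ is the graph of a real-analytic function $\phi_n$, defined near $I=\{\re z:z\in\gamma\}$, and $\phi_n=Y\circ X^{-1}$ near $x$.

The point of this graph above $x$ is $\Psi_n(s)$, where $s=t_n+o(1)$ is real. Hence $\phi_n(x)-\im z=o(\kappa_n)\to0$. It follows that $\gamma$ is the graph of $\phi=\lim\phi_n$, and therefore that $0$ is interior to $I$. For $z=z_0$ we have $\Psi_n'(s)/\kappa_n\to1$, by our normalisation and Koebe's theorem, and so $\phi_n'(0)\to0$.

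Next let $\tilde g(t)=\Psi_n(t+i\epsilon_n(t))$. This also satisfies (\ref{ghyp}), by Lemma~\ref{Ldefect}(b) and Cauchy's estimate for $\epsilon_n'$. Define $\tilde X$ and $\tilde Y$ from $\tilde g$ as above. The points of the graph of $\phi_{n+1}$ lying above points close to $x$ have the form
\[
\Psi_{n+1}(s)=\Psi_n(F_n^{-1}(s)),\quad\text{where } s=t_{n+1}+o(1)\text{ is real.}
\]
Here $F_n^{-1}(s)=t_n+o(1)$. By Lemma~\ref{Ldefect}(a), $F_n^{-1}(s)=t+i\epsilon_n(t)$ for some real $t$. Hence $\phi_{n+1}=\tilde Y\circ\tilde X^{-1}$ near $x$, and this proves (a).

For (b), let $t=\tilde X^{-1}(x+\sigma\rho_nu)$. The estimate for $t$ follows from the facts that $|\tilde X'/\kappa_n-1|\le2\eta$ and $\tilde X(t_n)=x+o(\kappa_n)$. By (\ref{koebe}), and since $\epsilon_n^*=\epsilon_n$,
\[
\tilde g(t)-g(t)=i\kappa_n\epsilon_n(t)(1+\theta_1)\quad\text{and}\quad\tilde g^*(t)-g^*(t)=-i\kappa_n\epsilon_n(t)(1+\theta_2),
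\]
where $|\theta_1|,|\theta_2|\le\eta$. Thus
\[
|\tilde Y(t)-Y(t)-\kappa_n\epsilon_n(t)|\le\eta\kappa_n|\epsilon_n(t)|\quad\text{and}\quad|\tilde X(t)-X(t)|\le\eta\kappa_n|\epsilon_n(t)|.
\]
In particular, $X(t)\in B(x,3\sigma\rho_n)$. Now (b) follows from (a) and the identity
\[
d_n(\tilde X(t))=\big(\tilde Y(t)-Y(t)\big)-\big(\phi_n(\tilde X(t))-\phi_n(X(t))\big).\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{Tdich}, \ref{Tsharp} and \ref{Tqa}}\label{Sproofs}
We keep the notation of Section~\ref{Sapprox}, and fix $n_0$ so large that all the estimates there hold for $n\ge n_0$. Then
\begin{equation}\label{sum}
\phi=\phi_{n_0}+\sum_{n\ge n_0}d_n\quad\text{on }I.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Tsharp}(a)]
Let $z\in\gamma$ and $x=\re z$. By Lemma~\ref{Ldefect}(b) and Lemma~\ref{Lgraphs}(b), we have $|d_n|\le Ce^{-t_n/2}$ in $B(x,2\sigma\rho_n)$. Cauchy's estimate and (\ref{scale}) give
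\begin{equation}\label{cauchy}
\frac{|d_n^{(k)}(x)|}{k!}\le e^{-t_n/2}\,C^k\Lambda(t_n)^k,\qfor k\ge1.
\end{equation}
Similarly, $|\phi_{n_0}^{(k)}(x)|\le C^kk!$, by Lemma~\ref{Lgraphs}(a). By Lemma~\ref{LLambda}(a),
\[
\Lambda(t_n)^k\le\Lambda(k)^k\max\{1,t_n/k\}^k\le\Lambda(k)^k\,4^ke^{t_n/4}.
\]
Hence $|d_n^{(k)}(x)|\le e^{-t_n/4}C^kk!\,\Lambda(k)^k$. Since $\sum e^{-t_n/4}$ converges uniformly, we can differentiate (\ref{sum}) term by term as often as we wish, and the required bound follows. Finally, $\phi'(0)=\lim\phi_n'(0)=0$.
\end{proof}

The lower bound is contained in the next lemma.

\begin{lemma}\label{Llower}
Suppose that $n$ is large and that $F_n$ is not real. Then there is an integer $k$, with $ct_n\le k\le Ct_n$, such that $|\phi^{(k)}(0)|\ge c^kk!\,\Lambda(k)^k$.
\end{lemma}
\begin{proof}
Take $z=z_0$, so that $x=0$. Put
\[
h(u)=d_n(\sigma\rho_nu)=\sum_{k\ge0}h_ku^k,\qquad T=q_n\sigma t_n,\qquad A=\log|\beta_n\kappa_n|-q_nt_n.
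\]
By (\ref{scale}) we have $\kappa_n\ge c/t_n^2$, and so $A\ge-Ct_n$. By Lemma~\ref{Ldefect}(c) and Lemma~\ref{Lgraphs}(b),
\[
\big|\log|h(u)|-A+T\re u\big|\le T|u|/30+C,\qfor|u|\le2.
\]
As $T$ is large, we obtain
\[
\max_{|u|=1/2}|h(u)|\le e^{A+0.6T},\qquad|h(-1)|\ge e^{A+0.9T},\qquad\max_{|u|=2}|h(u)|\le e^{A+2.1T}.
\]
By Cauchy's estimates, the first and third of these inequalities give
\begin{align*}
\sum_{k\le T/5}|h_k|&\le2\cdot2^{T/5}e^{A+0.6T}\le2e^{A+0.8T},\\
\sum_{k>3T}|h_k|&\le2\cdot2^{-3T}e^{A+2.1T}\le2e^{A+0.1T}.
\end{align*}
Comparing these with the second inequality, we see that there exists $k\in(T/5,3T]$ such that $|h_k|\ge e^A$. This $k$ is comparable to $t_n$, and so $e^A\ge c^k$. By (\ref{scale}),
\begin{equation}\label{main}
\frac{|d_n^{(k)}(0)|}{k!}=\frac{|h_k|}{(\sigma\rho_n)^k}\ge c^k\Lambda(t_n)^k.
\end{equation}

It remains to check that the other terms of (\ref{sum}) cannot cancel this one. For the earlier terms, (\ref{cauchy}) gives
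\[
\frac1{k!}\Big(|\phi_{n_0}^{(k)}(0)|+\sum_{n_0\le j<n}|d_j^{(k)}(0)|\Big)\le C^k\Lambda(t_{n-1})^k,
\]
and $\Lambda(t_{n-1})=o(\Lambda(t_n))$, by (\ref{Lstep}). For the later terms we have $k\le Ct_n\le C\log t_j$, by (\ref{orbit}), and also $\Lambda(t_j)\le t_j$. Hence, by (\ref{cauchy}),
\[
\frac1{k!}\sum_{j>n}|d_j^{(k)}(0)|\le\sum_{j>n}e^{-t_j/2}(Ct_j)^{C\log t_j}\le1.
\]
For large $n$, the sum of these two bounds is less than half the right-hand side of (\ref{main}). The result follows, since $\Lambda(t_n)\ge c\Lambda(k)$ by Lemma~\ref{LLambda}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsharp}(b)]
The maps $F_n$ are those of the original arc. If that arc is not eventually straight then, by Lemma~\ref{Lreal}, infinitely many of them are not real. We apply Lemma~\ref{Llower} to each of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tdich}]
If $f^n(\gamma)$ lies in a line, then $\gamma$ is analytic at each regular point, because $f^n$ is conformal there.

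Conversely, suppose that $\gamma$ is analytic at some point. It is then analytic at a nearby regular point, and the corresponding function $\phi$ is real-analytic near $0$. Since $\Lambda(k)\to\infty$, Lemma~\ref{Llower} shows that
\begin{equation}\label{allreal}
F_n\text{ is real for all large }n.
\end{equation}
So $\gamma$ is eventually straight, by Lemma~\ref{Lreal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tqa}]
We use the following form of the Denjoy--Carleman theorem \cite[Theorem~1.3.8]{H}. Suppose that $(m_k)$ is an increasing sequence of positive numbers with $\sum1/m_k=\infty$, and that $\psi$ is a $C^\infty$ function on an interval, with $|\psi^{(k)}|\le(Cm_k)^k$ for $k\ge1$. If $\psi$ and all its derivatives vanish at some point, then $\psi\equiv0$.

Under either hypothesis of the theorem, $\gamma$ and $\gamma'$ have the same tangent at $z_0$. So near $z_0$ they are graphs over this tangent. The difference $\psi$ of the two graph functions vanishes to infinite order at $0$; if the intersection accumulates at $z_0$, then this follows from Rolle's theorem. By Theorem~\ref{Tsharp}(a) and Lemma~\ref{LLambda}(c), we may take $m_k=k\Lambda(k)$. Hence $\psi\equiv0$ near $0$.

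Now suppose that $\gamma$ is not eventually straight. By what we have just proved and Theorem~\ref{Tdich}, the intersection of $\gamma$ with a compact piece of a regular analytic curve cannot accumulate at a regular point of $\gamma$. So this intersection is countable. By \cite[Theorem 1]{S}, the set $A'(f)$ is covered by countably many such pieces and countably many points. This completes the proof.
\end{proof}

\section{Examples}\label{Sex}
\begin{example}
Let $f(z)=\lambda e^z$; we now prove Theorem~\ref{Texp}. The points at which $|f(z)|=M(|z|,f)$ are those of $[0,\infty)$. It is then clear that (c) implies both (a) and (b).

In Lemma~\ref{Lform}, with $P=\lambda$ and $Q(z)=z$, each $\chi_n$ is the principal logarithm and
\[
F_n(\zeta)=e^\zeta+\log\lambda+2\pi i\ell_n.
\]
If (a) holds, then $F_n$ is real for all large $n$, by (\ref{allreal}). If (b) holds, then there is a point of $\gamma$ for which $\zeta_n$ is real for all large $n$, and again $F_n$ is real for all large $n$. In either case $\lambda>0$, and $\gamma_n\subset\R$ for large $n$ by Lemma~\ref{Lreal}. This is (c).

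Thus the only analytic hairs of $e^z$ are those lying in the iterated preimages of the real axis, and the function $ie^z$ has no analytic hair at all.
\end{example}

\begin{example}
Let $f(z)=ae^z+be^{-z}$, where $ab\ne0$. In the notation of the proof of Lemma~\ref{Lform}, the constant term of $F_n$ is $-iy_{n+1}$. So if (\ref{allreal}) holds, then $y_n=0$ for all large $n$, and the remaining coefficients of $F_n$, which are then $\pm a$ and $\pm b$, are real. We deduce that a hair arc of $f$ is analytic at some point if and only if $a$ and $b$ are real and some iterate maps the arc into the real axis.
\end{example}

\begin{example}
Let $f(z)=e^z+2e^{-z}$. Since $f(x)\ge x+1$ for real $x$, every compact interval in $(0,\infty)$ is an analytic hair arc. For large $x$, however, we have $f(x)<f(-x)\le M(x,f)$, so these arcs do not meet $A'(f)$. Hence the equivalence of (a) and (b) in Theorem~\ref{Texp} does not extend to the whole class $\E$.
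\end{example}

\end{document}
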